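# Exact SymTFTs and Outer Automorphism Anomalies of 6d (2,0) SCFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the 7d bulk theory of every 6d (2,0) SCFT of ADE type on spin manifolds, with simultaneous backgrounds for gravity, the R-symmetry and the outer automorphism group. For type $D_N$ we derive the refined cubic coupling proposed by Bonetti, Del Zotto and Minasian. We show that it comes with a Brown–Kervaire invariant and an $\eta$-invariant, and a bordism computation excludes any further term. The outer automorphism of the $SO(2N)$ theory has an anomaly of order eight, which obstructs the $O(2N)$ variant. Charge conjugation of the $SU(m^2)/\mathbb Z_m$ theory can be gauged if and only if $m\equiv\pm1$ mod 8. We also compute the anomalous phase of triality. The results are checked by comparing different vacua, against 4d $\mathcal N=4$ super Yang–Mills, and against M-theory on $\mathbf{RP}^4$.

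## 1 Introduction

A 6d (2,0) SCFT of type $\mathfrak g$ lives on the boundary of a 7d theory, which records its 2-form symmetry and its 't Hooft anomalies. Monnier constructed this bulk theory for gravitational and R-symmetry backgrounds [3]. Gukov, Hsin and Pei classified the absolute variants that arise from its topological boundary conditions [2].

The SCFT also has the 0-form symmetry $\mathrm{Out}(\mathfrak g)$ [5]. For type $D_N$, Bonetti, Del Zotto and Minasian [1] included it in the SymTFT. From M-theory on $\mathbf{AdS}_7\times\mathbf{RP}^4$ they obtained

$$
\exp 2\pi i\int_{M}\Big[\tfrac12 c\cup\delta b-\tfrac N8 c\cup\delta c+\tfrac12 a\cup\delta a_5+\tfrac14 a\cup c\cup c\Big]. \tag{1.1}
$$

Here $b,c$ are $\mathbb Z_2$ 3-cochains, $a$ is the gauge field of the outer automorphism, and $a_5$ is its dual. The last term needs a quadratic refinement, which [1] proposes without deriving it. That paper leaves open the mixing of the discrete fields with gravity and the R-symmetry, as well as the extension to type $A$.

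The associated non-invertible defects and their fusion rules were constructed in [6,7]. Fusion rules do not fix the invertible part of the anomaly. Mixed anomalies of the 2-form symmetry were recently studied in [8], which leaves aside twists that permute tensor multiplets. To our knowledge, the full anomaly of $\mathrm{Out}(\mathfrak g)$ has not been computed for any $\mathfrak g$.

We compute it for all ADE types. The general answer is (3.3). For type $D_N$ it replaces (1.1) by

$$
\begin{aligned}
\exp 2\pi i\Big\{&\int_M\Big[\tfrac12c\cup\delta b+\tfrac12a\cup\delta a_5+\tfrac{N(N-1)}4\,c\cup w_4(\mathcal N)\Big]\\
&+N\kappa_{\mathsf u}(\tfrac c2)+\tfrac14\tilde q_{\mathsf u}(c)-\tfrac18\beta_{\mathsf u}(a)+f(a,S)\Big\}.
\end{aligned}\tag{1.2}
$$

The notation is defined in Section 2. The terms $N\kappa_{\mathsf u}$ and $\frac14\tilde q_{\mathsf u}$ are the precise versions of the $c\,\delta c$ and $acc$ terms of (1.1). The last two terms are new, and they change which symmetries can be gauged.

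Our derivation is at the level of rigor of anomaly matching. It uses three standard physical inputs:

1. The bulk theory does not depend on the choice of vacuum.
2. In a generic vacuum, the low-energy theory consists of free tensor multiplets with the root lattice as charge lattice, and no additional TQFT. Its bulk theory is (2.1).
3. Without discrete backgrounds, the Green–Schwarz coupling is the one found in [9].

Discrete Green–Schwarz couplings are not assumed to vanish. We determine them.

Section 2 treats a free tensor multiplet. Section 3 presents the bulk theory of the interacting SCFTs, and Section 4 derives it. Section 5 applies it to global variants, and Section 6 compares it with M-theory. We conclude in Section 7. Two appendices contain the topological arguments.

## 2 Warm-up: a free tensor multiplet with a sign flip

### 2.1 The bulk theory of free tensors

Let $M$ be a closed Riemannian spin 7-manifold with an $Sp(2)$ R-symmetry bundle. We write $S$ and $\mathcal N$ for the bundles in the $\mathbf 4$ and the $\mathbf 5$. Let $\xi(E)=\frac12(\eta+\dim\ker)$ be the reduced $\eta$-invariant of the Dirac operator coupled to $E$, and let $\eta_{\rm sig}$ be the $\eta$-invariant of the signature operator. We drop positive normalization factors, and "phase $\vartheta$" means argument $2\pi\vartheta$.

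Consider tensor multiplets with a positive definite charge lattice $L$ of rank $r$. A finite symmetry that commutes with supersymmetry acts on all component fields through $V=L\otimes\mathbb R$. Its background turns $L$ and $V$ into local systems. The bulk partition function is [3,4,10]

$$
Z=e^{i\pi\xi(S\otimes V)}\int\mathcal D\check C\;e^{-2\pi iQ(\check C)} .\tag{2.1}
$$

The 3-form field $\check C$ is an $L$-valued differential cohomology class of degree 4. The action is a quadratic refinement of the lattice pairing:

$$
Q(\check C+\check C')-Q(\check C)-Q(\check C')=\int_M\langle\check C,\check C'\rangle ,\qquad Q(0)=0 .
$$

Green–Schwarz couplings are terms in $Q$ linear in $\check C$.

Suppose that $H^4(M;V)=0$ and that the Green–Schwarz coupling is flat. Then the stationary points are the flat fields, labeled by $H^4(M;L)$, and the Gaussian integral gives

$$
Z=e^{2\pi i\left[\frac12\xi(S\otimes V)-\frac18\eta_{\rm sig}(V)\right]}\sum_{z\in H^4(M;L)}e^{-2\pi iQ(z)} .\tag{2.2}
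$$

The relative signs in (2.2) are fixed by the anomaly polynomial. Let $L$ be unimodular, and suppose that all data extend over an 8-manifold $W$, with Green–Schwarz class $Y$. By Milgram's formula [17], the sum has phase $\frac12\int_W\langle Y,Y\rangle-\frac18\,\mathrm{sign}(W;V)$. The index theorem [16] then gives $Z$ the phase $\int_W(rJ_8+\frac12\langle Y,Y\rangle)$. Here $J_8=\frac12\hat A\,\mathrm{ch}(S)-\frac18\mathcal L$ is the tensor multiplet anomaly, and $\mathcal L$ is the Hirzebruch polynomial.

We will evaluate (2.2) on the round quotients $M_p=S^7/\mathbb Z_p$ for $p=2,3$. The generator $g$ acts on $\mathbb C^4$ as $\mathrm{diag}(\zeta,\zeta,\bar\zeta,\bar\zeta)$ with $\zeta=e^{2\pi i/p}$, and the spin structure comes from $SU(4)$. For flat bundles with real characters, the fixed point formula [16] gives

$$
\begin{aligned}
M_2:&\quad \xi(E)=\tfrac1{32}\mathrm{tr}_E\,g, &&\eta_{\rm sig}(V)=0,\\
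M_3:&\quad \xi(E)=\tfrac2{27}\mathrm{tr}_E\,g, &&\eta_{\rm sig}(V)=\tfrac2{27}\mathrm{tr}_V\,g .
\end{aligned}\tag{2.3}
$$

Let $x$ be the generator $c_1(\zeta)^2$ of $H^4(M_p;\mathbb Z)$, regarded as a flat field. Then

$$
\int_{M_p}x\cdot x=-\tfrac1p,\qquad H^4(M_p;L)=L^g/(1+g+\dots+g^{p-1})L .\tag{2.4}
$$

We write $\ell\otimes x$ for the class of $\ell\in L^g$.

### 2.2 Wu structures and bordism invariants

An odd lattice requires a Wu structure $\mathsf u$, which on a spin manifold is a trivialization of $w_4(TM)$. Wu structures exist in dimension at most 7 and form a torsor over $H^3(M;\mathbb Z_2)$. A Wu structure defines a refinement $\kappa_{\mathsf u}(\check C)$, formally $\frac12\int\check C\cdot\check C$, for a $U(1)$ field that may be twisted by a sign [4,11]. It obeys

$$
\kappa_{\mathsf u}(n\check C)=n^2\kappa_{\mathsf u}(\check C),\qquad \kappa_{\mathsf u+c}(\check C)=\kappa_{\mathsf u}(\check C)+\tfrac12\int_Mc\cup[C],\tag{2.5}
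$$

where $[C]$ is the characteristic class of $\check C$.

Now let $a\in H^1(M;\mathbb Z_2)$, with associated real line bundle $\sigma$. Define

$$
e=\xi(\sigma)-\xi(1),\qquad f=\tfrac12\big[\xi(S\otimes\sigma)-\xi(S)\big].\tag{2.6}
$$

Both are bordism invariants mod 1. For $f$ this holds because $S$ is quaternionic, so the 8d indices are even.

A third invariant comes from a hypersurface $X\subset M$ Poincaré dual to $a$. From $w(X)=w(M)/(1+a)$ one finds the Wu classes $v_3(X)=a^3$ and $v_4(X)=w_4(M)$. Hence $\mathsf u$ induces a Wu structure on $X$. Brown [12] associates with it a function $\tilde q_{\mathsf u}:H^3(X;\mathbb Z_2)\to\mathbb Z_4$ such that

$$
\tilde q_{\mathsf u}(z+z')=\tilde q_{\mathsf u}(z)+\tilde q_{\mathsf u}(z')+2\int_Xzz',\qquad \tilde q_{\mathsf u+c}(z)=\tilde q_{\mathsf u}(z)+2\int_Xcz .
$$

The sum $\sum_zi^{\tilde q_{\mathsf u}(z)}$ has phase $\beta_{\mathsf u}(a)/8$, and $\beta_{\mathsf u}(a)\in\mathbb Z_8$ is a bordism invariant. Its role as an invertible phase is discussed in [13]. Completing the square gives

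$$
\beta_{\mathsf u+c}(a)=\beta_{\mathsf u}(a)-2\tilde q_{\mathsf u}(c).\tag{2.7}
$$

The rule for inducing the Wu structure can be shifted by $a^3$. This reverses the signs of $\tilde q$ and $\beta$, and we fix the convention in the table below.

On $M_2=\mathbf{RP}^7$ we have $2\kappa_{\mathsf u}(x)=\frac12$. We label its two Wu structures by $\kappa_{\mathsf u_\pm}(x)=\pm\frac14$, and define three backgrounds with $a\neq0$:

- $P_+$ and $P_-$ have Wu structures $\mathsf u_+$ and $\mathsf u_-$, and trivial $S$.
- $P_R$ has Wu structure $\mathsf u_+$, and flat $S$ with holonomy $R=\mathrm{diag}(1,1,-1,-1)$. In this case $\mathcal N=4\sigma\oplus\mathbb R$.

In each case $X=\mathbf{RP}^6$, so $\beta=\tilde q(a^3)=\pm1$. Using (2.3), we obtain:

| | $e$ | $f$ | $\beta$ | $\int a^7$ | $\int a^3w_4(\mathcal N)$ |
|---|---|---|---|---|---|
| $P_+$ | $-1/16$ | $-1/8$ | $-1$ | 1 | 0 |
| $P_-$ | $-1/16$ | $-1/8$ | $+1$ | 1 | 0 |
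| $P_R$ | $-1/16$ | $0$ | $-1$ | 1 | 1 |

For an absolute theory with a $\mathbb Z_2$ symmetry, define its anomaly $\nu$ by

$$
e^{2\pi i\nu}=Z[M,\mathsf u,a,S]\,/\,Z[M,\mathsf u,0,S].
$$

The anomaly polynomial cancels in this ratio, so $\nu$ is a bordism invariant [15]. Appendix A proves that the relevant bordism group is

$$
\mathcal B\cong\mathbb Z_{16}\oplus\mathbb Z_4\oplus\mathbb Z_8 ,\tag{2.8}
$$

and that $P_+,P_-,P_R$ generate it. **Two such invariants are therefore equal on all backgrounds if they agree on these three.** For example, the table implies

$$
4f=\tfrac12\int_M\big(a^7+a^3w_4(\mathcal N)\big),\qquad \beta\equiv\int_Ma^7 \bmod 2 .\tag{2.9}
$$

### 2.3 The anomaly of the sign flip

Take $L=\mathbb Z$ and $Q=\kappa_{\mathsf u}$, and let $\mathbb Z_2$ act by $-1$. We evaluate (2.2) on the three generators.

For $a\ne0$, (2.4) gives $H^4(M_2;L)=0$, so the sum equals 1. For $a=0$ and Wu structure $\mathsf u_\pm$, the sum is $1+e^{\mp i\pi/2}$, with phase $\mp\frac18$. Including the fermions, the anomaly is $f\pm\frac18$. By the table and (2.8), on every background it equals

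$$
\nu_0=f(a,S)-\tfrac18\beta_{\mathsf u}(a).\tag{2.10}
$$

Its values on $P_+,P_-,P_R$ are $0,-\frac14,\frac18$, so it has order eight. The $\beta$ term is a 7d analog of the $\mathbb Z_8$ anomaly of a 2d Majorana fermion [14].

## 3 SymTFTs with outer automorphism backgrounds

We state the results here and derive them in Section 4.

### 3.1 The 7d theory for any ADE type

Let $\Lambda$ be the root lattice, with Cartan matrix $K_{ij}$, and let $\mathfrak h=\Lambda\otimes\mathbb R$. We write $\alpha_i$ for the simple roots, $\omega_i$ for the fundamental weights, and $\rho=\sum_i\omega_i$. A subgroup $\Gamma\subset\mathrm{Out}(\mathfrak g)$ permutes the Dynkin nodes. From now on $a$ denotes a principal $\Gamma$-bundle, and locally $\check C=\sum_i\alpha_i\check C_i$.

For $a\neq0$, the Cartan matrix determines the Chern–Simons action only up to torsion terms. We single out one action. Orient the edges of the Dynkin diagram $\Gamma$-invariantly and set

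$$
Q_a(\check C)=\int_M\Big[\sum_i\check C_i\cdot\check C_i-\sum_{i\to j}\check C_i\cdot\check C_j\Big].\tag{3.1}
$$

The bracket comes from an invariant integral bilinear form, so it is globally defined.

An invariant orientation exists except for the middle edge of $A_{2k}$. We define the contribution of that edge to be

$$
\kappa^{\tilde M}_{\mathsf u}(\check C_k)-\kappa^M_{\mathsf u}(\check C_k+\check C_{k+1}),
$$

where $\tilde M$ is the double cover on which $\check C_k$ is single-valued. This refines the required pairing, and by (2.5) it does not depend on $\mathsf u$. In all cases, for a node $i$ fixed by $\Gamma$,

$$
Q_a(\alpha_i\otimes\check D)=\int_M\check D\cdot\check D .\tag{3.2}
$$

Every $Sp(2)$ bundle on $M$ reduces to $Sp(1)\subset Spin(4)$, because $Sp(2)/Sp(1)=S^7$. The dependence on the connection is fixed by the anomaly polynomial. It therefore suffices to treat $Spin(4)$ backgrounds. Let $\check\chi$ be the differential Euler class of the rank 4 bundle, which reduces to $w_4(\mathcal N)$ mod 2.

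**The bulk theory of the (2,0) SCFT of type $\mathfrak g$ is**

$$
Z_{\mathfrak g}[M,a,S]=e^{i\pi\xi(S\otimes\mathfrak h)}\int\mathcal D\check C\,\exp\Big[-2\pi i\Big(Q_a(\check C)+\int_M\check\chi\cdot\langle\rho,\check C\rangle\Big)\Big],\tag{3.3}
$$

with $\mathfrak h$ and $\Lambda$ twisted by $a$. Summing over $a$ gives the SymTFT that includes the 0-form symmetry.

### 3.2 The complete action for type $D_N$

For type $D_N$ with $\Gamma=\mathbb Z_2$, (3.3) is the sum over $c\in H^3(M;\mathbb Z_2)$ of

$$
\mathcal A_{D_N}[M,\mathsf u,S]\,\exp2\pi i\Big[N\kappa_{\mathsf u}(\tfrac c2)+\tfrac{N(N-1)}4\int_Mc\cup w_4(\mathcal N)+\tfrac14\tilde q_{\mathsf u}(c)+\nu_0\Big].\tag{3.4}
$$

Here $\frac c2$ is the flat $U(1)$ field with holonomy $(-1)^c$. The factor $\mathcal A_{D_N}$ is the invertible gravitational and R-symmetry anomaly at $a=c=0$. Adding Lagrange multipliers $b$ and $a_5$ to make $c$ and $a$ closed gives (1.2).

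The terms in (3.4) have the following status.

- The first term satisfies $2\kappa_{\mathsf u}(\frac c2)=\frac12\int c\,\mathrm{Sq}^1c$. It is the $c\,\delta c$ coupling of [1,2].
- The second is a mixed anomaly of a known kind, induced by the Green–Schwarz coupling (see e.g. [8]).
- The third is the refinement proposed in [1].
- The fourth is new.

The $\beta$ term in $\nu_0$ is also needed for consistency. By (2.7), it makes (3.4) depend on $\mathsf u$ and $c$ only through $\mathsf u+c$. Without it, the sum over $c$ would depend on the auxiliary Wu structure through an $a$-dependent phase.

## 4 Derivation on the tensor branch

### 4.1 Reduction to a discrete Green–Schwarz coupling

Vacua are points $\Phi\in(\mathfrak h\otimes\mathbb R^5)/\mathrm{Weyl}$. No root vanishes on $\Phi=\rho\otimes e_5$, and this vacuum preserves $\Gamma\times Spin(4)$. The bulk theory is therefore (2.1) with $L=\Lambda$, for some refinement $Q$ built locally from the backgrounds.

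The difference $Q-Q_a$ is additive in $\check C$. By Poincaré duality it equals $\int\langle\check Y,\check C\rangle$, where $\check Y$ is a $\Lambda^*$-valued characteristic class. The classifying spaces for the spin, Wu and R-symmetry structures are 3-connected, with torsion-free $H^4$. Hence $Y$ is its value at $a=0$ plus a class pulled back from $B\Gamma$. By [9],

$$
Y=\rho\,\chi+y,\qquad y\in H^4(B\Gamma;\Lambda^*).\tag{4.1}
$$

To establish (3.3) we must show that $y=0$.

A cohomology class of a finite group vanishes if it vanishes on each Sylow subgroup. So we may take $\Gamma=\mathbb Z_p$ with $p=2$ or 3, generated by $\tau$. Since $\tau$ permutes the basis $\omega_i$, only fixed nodes contribute:

$$
y=\sum_{i\ \text{fixed}}y_i\,\omega_i\otimes x,\qquad y_i\in\mathbb Z_p .\tag{4.2}
$$

Here $x$ also denotes the generator of $H^4(B\mathbb Z_p;\mathbb Z)$.

### 4.2 The discrete coupling vanishes

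**Weyl invariance.** Turn off the R-symmetry background. No root vanishes identically on the invariant subspace $\mathfrak h^\Gamma$, since it contains $\rho$. The singular vacua thus have codimension 5 in $\mathfrak h^\Gamma\otimes\mathbb R^5$. The regular ones form a connected set, on which the discrete coupling $y$ is constant.

For a fixed node $i$, the Weyl reflection $s_i$ commutes with $\Gamma$ and identifies two points of this set. Hence $Q$ is $s_i$-invariant. So is $Q_a$: with $\check D=\langle\alpha_i,\check C\rangle$, equation (3.2) gives

$$
Q_a(\check C-\alpha_i\otimes\check D)=Q_a(\check C)-\int\check D\cdot\check D+\int\check D\cdot\check D=Q_a(\check C).
$$

It follows that $s_iy=y$. Using $\alpha_i=\sum_jK_{ij}\omega_j$, this becomes

$$
K_{ij}\,y_i\equiv0 \bmod p\qquad\text{for all fixed nodes } i,j .\tag{4.3}
$$

For $p=3$, taking $j=i$ gives $y_i=0$. For $p=2$, we get $y_i=0$ whenever $i$ has a fixed neighbor. This settles $D_{N\ge4}$ and $E_6$. The diagram $A_{2k}$ has no fixed node, so only the middle node of $A_{2k-1}$ remains.

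**Two vacua.** For $A_{2k-1}$ we evaluate the bulk theory on $P_R$ in two different vacua. The holonomy $R$ acts on $\mathbb R^5$ as $\mathrm{diag}(-1,-1,-1,-1,1)$.

The first vacuum is $\rho\otimes e_5$. There $H^4(M_2;\Lambda)=\mathbb Z_2$ is generated by $\alpha_k\otimes x$, and $\chi=x$. So $Q(\alpha_k\otimes x)=\frac12+\frac12+\frac12y_k$, and the sum in (2.2) is $1+(-1)^{y_k}$.

The second vacuum is $\rho\otimes e_1$. It is invariant under $(\tau,R)$ combined with the longest Weyl element $w_0$. The holonomy now acts on $\Lambda$ by $w_0\tau=-1$. Therefore $H^4(M_2;\Lambda)=0$, and $Z\ne0$ for any flat coupling.

The two evaluations agree only if $y_k=0$. This proves (3.3).

### 4.3 Specialization to type $D_N$

The $SO(2N)$ variant has charge lattice $L=\mathbb Z^N\supset\Lambda$. The automorphism $\tau$ flips the last coordinate, and $\rho=(N-1,\dots,1,0)$. In these coordinates consider

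$$
Q=\sum_{j=1}^N\Big[\kappa_{\mathsf u}(\check C_j)+(N-j)\int_M\check\chi\cdot\check C_j\Big].\tag{4.4}
$$

The sum of the $\kappa$ terms satisfies (3.2) on every fixed simple root, and on every simple root when $a=0$. By Section 4.1 it therefore restricts to $Q_a$ on $\Lambda$-valued fields.

The 2-form symmetry background $c$ shifts $\mathsf u$ to $\mathsf u+c$. By (2.5), summing over $c$ imposes $\sum_j[C_j]=0$ mod 2. This selects the fields that lift to $\Lambda$, and so it recovers (3.3).

Only the last tensor multiplet couples to $a$, and it has no Green–Schwarz coupling. The full $a$-dependence is then that of Section 2.3, evaluated at $\mathsf u+c$:

$$
\nu_{SO(2N)}=f-\tfrac18\beta_{\mathsf u+c}(a)=\nu_0+\tfrac14\tilde q_{\mathsf u}(c).\tag{4.5}
$$

At $a=0$, the field $\check C_j$ has the source $\check Y_j=(N-j)\check\chi+\frac c2$. Completing the square produces the phase $\sum_j\kappa_{\mathsf u}(\check Y_j)$. Its $c$-dependent part is

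$$
N\kappa_{\mathsf u}(\tfrac c2)+\tfrac12\sum_j(N-j)\int_Mc\cup w_4(\mathcal N).
$$

Together with (4.5), this gives (3.4).

## 5 Application: global variants and their anomalies

Absolute variants correspond to unimodular lattices between $\Lambda$ and $\Lambda^*$ [2]. For simple $\mathfrak g$, those preserved by a non-trivial outer automorphism are $SO(2N)$, its triality images for $N=4$, and $SU(m^2)/\mathbb Z_m$. We treat these first and then turn to triality.

### 5.1 The $SO(2N)$ variant and the obstruction to $O(2N)$

Take $M=S^1\times X_6$, with $a$ along the circle. Then $\beta=4\,\mathrm{AK}(\mathsf u)$, where AK is the Arf–Kervaire invariant of $X_6$. The $\eta$-invariants in $f$ vanish, and only the periodic sector has zero modes. Thus $f=n_+/2$ mod 1, where $n_+$ counts the positive chirality zero modes of the Dirac operator on $X_6$ coupled to $S$.

A global $\mathbb Z_2$ transformation therefore multiplies the 6d partition function by

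$$
(-1)^{\mathrm{AK}(\mathsf u+c)+n_+}.\tag{5.1}
$$

The AK factor reflects the parity of the chiral 2-form theta function [18]. It agrees with the invariance of $SO(8k)$ under stacking with the Arf–Kervaire phase [1,2].

The factor $(-1)^{n_+}$ has a Lagrangian test. On $T^2\times S^4$ with R-symmetry instanton number $k>0$, we have $n_+=k$ and $\mathrm{AK}=0$. The theory reduces to $\mathcal N=4$ super Yang–Mills with $k$ fermion zero modes per generator of $\mathfrak{so}(2N)$. Exactly $2N-1$ generators are odd under $\tau$. The measure therefore changes by $(-1)^k$, in agreement with (5.1).

In [1], an $O(2N)$ variant is defined by gauging $\tau$, with the cubic term absorbed in the Bianchi identity of $a_5$. The term $\nu_0$ obstructs this gauging. It is non-zero at $c=0$. A modified Bianchi identity for $a_5$ can cancel only signs, whereas $\nu_0(P_-)=-\frac14$.

A different choice of background does not help either. The only local redefinition of $c$ is $c\to c+a^3$, which is trivial on $S^1\times X_6$. On $X_6=S^3\times S^3$, diffeomorphisms act on $H^3$ through $SL(2,\mathbb Z)$. The only invariant quadratic refinement has $\mathrm{AK}=1$, so any canonical choice of Wu structure gives $\nu_0=\frac12$ there.

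Hence **the outer automorphism of the $SO(2N)$ theory cannot be gauged for any $N$**, unless one restricts the allowed spacetimes or adds degrees of freedom.

### 5.2 The $SU(m^2)/\mathbb Z_m$ variants

Let $n=m^2$ and $L=\Lambda+\mathbb Z\omega_m$, and turn off the 2-form symmetry background. Appendix B constructs a local refinement on $L$ that extends $Q_a$. The rank is $r=n-1$, and $\tau$ has $d=\lfloor r/2\rfloor$ negative eigenvalues. Also $\rho\in L$, with $\rho^2=n(n^2-1)/12$.

Set $\epsilon=0$ on $P_\pm$ and $\epsilon=1$ on $P_R$. For $a=0$,

$$
Q(\ell\otimes x)=\pm\tfrac14\ell^2+\tfrac\epsilon2\langle\rho,\ell\rangle,\qquad \ell\in L/2L,
$$

where $P_R$ takes the upper sign. Milgram's formula gives $\sum_\ell i^{\ell^2}$ the phase $r/8$. Completing the square, we find

$$
\nu=d\,f\pm\Big(\frac r8-\frac{\epsilon\rho^2}4\Big)+\gamma,\tag{5.2}
$$

where $\gamma$ is the phase of the sum in (2.2) for $a\neq0$.

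**Odd $m$.** The automorphism fixes no node, and $L/\Lambda$ has odd order. So $H^4(M_2;L)=0$ and $\gamma=0$. Since $n\equiv1$ mod 8, both $r/8$ and $\rho^2/4$ are integers. Thus $\nu=d\,f$ on all three generators. By (2.9), on every background,

$$
\nu=\frac{m^2-1}{16}\int_M\big(a^7+a^3w_4(\mathcal N)\big).\tag{5.3}
$$

**Even $m=2t$.** Here $d=2t^2-1$. An invariant vector has the form $(v_1,\dots,v_{n/2},-v_{n/2},\dots,-v_1)$. It lies in $L$ when the $v_i$ are all integers or all half-odd integers. It lies in $(1+\tau)L$ when they are integers with even sum. The latter statement uses that $(1+\tau)\omega_m$ has $\sum_iv_i=m$, which is even.

Hence $H^4(M_2;L)=\mathbb Z_2^2$. It is generated by $\alpha=\alpha_{n/2}$ and $\omega=\omega_{n/2}$, with $\alpha^2=2$, $\langle\alpha,\omega\rangle=1$ and $\omega^2=t^2$.

There are two local extensions of $Q_a$ to $L$, which differ by the coupling $Y=\alpha\otimes x$. They correspond to the two ways of fractionalizing $\tau$ on the strings. We label them by $\theta\in\{0,1\}$, so that

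$$
\begin{aligned}
Q(\alpha\otimes x)&=\tfrac12(1+\epsilon),\\
Q(\omega\otimes x)&=\pm\tfrac14t^2+\tfrac12\theta+\tfrac\epsilon2\langle\rho,\omega\rangle,\\
Q((\alpha+\omega)\otimes x)&=Q(\omega\otimes x)+\tfrac\epsilon2 .
\end{aligned}
$$

On $P_\pm$ the terms from $0$ and $\alpha$ cancel, and $\gamma=\mp t^2/4+\theta/2$. On $P_R$ the terms from $\omega$ and $\alpha+\omega$ cancel, and $\gamma=0$. Finally, $3\rho^2=t^2(16t^4-1)$ implies $\rho^2\equiv t^2$ mod 4.

Equation (5.2) now gives $\nu=d\,f\pm d/8+\theta/2$ on $P_\pm$, and $\nu=d\,f+d/8$ on $P_R$. Since $d\equiv(-1)^{t+1}$ mod 8, on every background

$$
\nu=(-1)^{t+1}\nu_0+4\theta f .\tag{5.4}
$$

For $m=2$ and $\theta=0$ this equals the $SO(6)$ result, as $A_3\cong D_3$ requires. For either $\theta$, it equals $\frac12$ on the background $S^1\times S^3\times S^3$ of Section 5.1.

We conclude that, **among absolute (2,0) theories of simple type, an outer automorphism is anomaly-free precisely for $SU(m^2)/\mathbb Z_m$ with $m\equiv\pm1$ mod 8.** In those cases it can be gauged while keeping the full R-symmetry. The smallest example is $SU(49)/\mathbb Z_7$.

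### 5.3 Triality

Let $\mathfrak g=D_4$, and give $M_3$ the triality holonomy $\tau$, which has trace 1 on $\mathfrak h$. The group $H^4(M_3;\Lambda)=\mathbb Z_3$ is generated by the central root. If $\chi=0$, the sum in (2.2) is $\sum_ke^{2\pi ik^2/3}=i\sqrt3$. The phase of $Z$ is then

$$
\tfrac2{27}\big(\tfrac12\mathrm{tr}_S\,g-\tfrac18\big)+\tfrac14 .\tag{5.5}
$$

For trivial $S$ this equals $7/18$.

Without the twist, the sum is $(i\sqrt3)^4$, because $A_1^4$ has index 2 in $\Lambda$. The $\eta$-invariants then give the phase $5/9$. Therefore

$$
Z_{D_4}[M_3,\tau]\,/\,Z_{D_4}[M_3,1]\in e^{-i\pi/3}\,\mathbb R_{>0}.\tag{5.6}
$$

This phase is data of the triality defects that their fusion rules [7] do not determine.

There is an independent test of (5.5). Add an order 3 R-symmetry holonomy that rotates one plane in $\mathbb R^5$. Then $\chi=0$ and $\mathrm{tr}_S\,g=-2$, so (5.5) equals $\frac16$.

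To find a second vacuum, realize $\Lambda$ as the Hurwitz quaternions. Let $g'$ be left multiplication by a unit of order 3. Then $1+g'+g'^2=0$, so $g'$ acts non-trivially on $\Lambda^*/\Lambda$. After inverting it if necessary, $g'$ is $\tau$ times a Weyl element.

Take $\Phi\in\mathfrak h\otimes\mathbb R^2$ to be a generic eigenvector of $g'$ whose eigenvalue cancels the rotation. This vacuum is regular, since a real root that vanishes on one eigenspace also vanishes on its conjugate. Now $H^4(M_3;\Lambda)=0$ and $\mathrm{tr}_{\mathfrak h}\,g'=-2$, so the phase is

$$
\tfrac2{27}\,(-2)\,\big(-1-\tfrac18\big)=\tfrac16 .
$$

The two vacua agree, although no Gauss sum contributes in the second. A coupling $y\neq0$ would have given $-\frac16$ in the first vacuum, so this also confirms Section 4.2.

## 6 Comparison with M-theory on $\mathbf{RP}^4$

The anomaly $\nu_0$ has order eight, while the $acc$ coupling of (1.1) has order four. We can test this difference in the holographic setup of [1].

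The 11d spacetime is the projective bundle $\mathbb P(\mathcal N)\to M$. Let $h$ be the first Stiefel–Whitney class of its tautological line bundle, which is also $w_1$ of the total space. Since $\mathcal N$ is spin, $h^5=w_4(\mathcal N)\,h$. Fiber integration therefore sends $h^4\mapsto1$, $h^6\mapsto0$ and $h^8\mapsto w_4(\mathcal N)$.

The modes $a$ and $c$ shift the M-theory 3-form by a flat, orientation-twisted field $\check D$ with holonomy $\frac12(ah^2+c)$. Its characteristic class mod 2 is

$$
(\mathrm{Sq}^1+h)(ah^2+c)=ah^3+ch+a^2h^2+\mathrm{Sq}^1c .
$$

The first two terms form the ansatz of [1].

Let $I$ be the phase of the 11d action, including the gravitino, and let $\Delta$ be the finite difference under the shift by $\check D$. The action is a cubic refinement, so $\Delta^3I=-\int\check D^3$ [19]. Since $2\check D=0$, we also have $\Delta^3=4\Delta$. Hence, mod 1,

$$
\begin{aligned}
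4\Delta I&=\tfrac12\int(ah^2+c)\big(a^2h^6+a^4h^4+c^2h^2+(\mathrm{Sq}^1c)^2\big)\\
&=\tfrac12\int_M\big(a^3w_4(\mathcal N)+ac^2+a^4c\big)\\
&=\tfrac12\int_Ma^3w_4(\mathcal N).
\end{aligned}\tag{6.1}
$$

The last step uses $\int_Xc^2=\int_Xv_3(X)\,c=\int_Ma^4c$.

Now multiply the bracket in (3.4) by four. The first three terms become integers. By (2.9), the remaining term is

$$
4\nu_0=4f-\tfrac12\beta=\tfrac12\int_Ma^3w_4(\mathcal N),
$$

which agrees with (6.1). Both new terms are needed for this agreement, because either one alone would leave an extra $\frac12\int a^7$.

## 7 Conclusion and outlook

Equation (3.3) gives the bulk theory of every (2,0) SCFT in outer automorphism backgrounds. For type $D$ it derives and completes the SymTFT of [1]. It also decides in which absolute variants of simple type an outer automorphism can be gauged.

Three questions remain open. We assumed that spacetime is spin, and a combined spin–R-symmetry structure could detect further anomalies. We computed partition functions on closed manifolds and did not construct the full symmetry 5-category. Finally, the M-theory comparison tests only the fourth power of the anomaly, and reproducing all of it would require evaluating the 11d action itself on $P_\pm$ and $P_R$.

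## A The bordism group

Let $B$ be the homotopy fiber of $w_4:BSpin\to K(\mathbb Z_2,4)$, and write $\Omega_*$ for $B$-bordism. The group in (2.8) is

$$
\mathcal B=\tilde\Omega_7(B\mathbb Z_2)\oplus\tilde\Omega_7\big(B\mathbb Z_2\wedge BSp(2)\big).
$$

A background $P$ defines an element of $\mathcal B$ after we subtract the same background with $a=0$.

**Coefficients.** Below degree 8, the only homotopy group of $B$ is $\pi_4=\mathbb Z$, which has index 2 in $\pi_4BSpin$. So $B$ has the cohomology of $K(\mathbb Z,4)$ through degree 7.

Let $\mu$ generate $H^4(B;\mathbb Z)$, and let $U$ be the Thom class of the Thom spectrum $MB$. Since $w_1=w_2=w_3=0$, the class $U\mu$ defines a map $MB/\mathbb S\to\Sigma^4H\mathbb Z$ that is a homology isomorphism through degree 7. Thus $\pi_k(MB/\mathbb S)$ is $\mathbb Z,0,0$ for $k=4,5,6$.

The connecting map $\mathbb Z\to\pi_3^s=\mathbb Z_{24}$ is the $J$-homomorphism on $\pi_4B$, so its image has index 2. The stable stems $\pi_k^s$ for $k=0,\dots,6$ are $\mathbb Z,\mathbb Z_2,\mathbb Z_2,\mathbb Z_{24},0,0,\mathbb Z_2$. The long exact sequence then gives

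$$
\Omega_0,\dots,\Omega_5=\mathbb Z,\ \mathbb Z_2,\ \mathbb Z_2,\ \mathbb Z_2,\ \mathbb Z,\ 0,\qquad|\Omega_6|\le2 .
$$

**Upper bound.** Consider the Atiyah–Hirzebruch spectral sequence for $\tilde\Omega_7(B\mathbb Z_2)$. Only the groups $\tilde H_{7-k}(B\mathbb Z_2;\Omega_k)$ with $k=0,1,2,3,4,6$ contribute, and each has order at most 2. The first summand of $\mathcal B$ therefore has order at most 64.

The 7-skeleton of $BSp(2)$ is $S^4$, so the second summand is $\tilde\Omega_3(B\mathbb Z_2)$. The same spectral sequence bounds its order by 8. Hence $|\mathcal B|\le512$.

**Lower bound.** The invariants $(e,\ \beta/8,\ f-2e)$ define a homomorphism $\mathcal B\to(\mathbb R/\mathbb Z)^3$. By the table in Section 2.2,

$$
P_+\mapsto(-\tfrac1{16},-\tfrac18,0),\qquad P_--P_+\mapsto(0,\tfrac14,0),\qquad P_R-P_+\mapsto(0,0,\tfrac18).
$$

These images generate $\mathbb Z_{16}\oplus\mathbb Z_4\oplus\mathbb Z_8$, which has order 512. The homomorphism is therefore injective, and the three backgrounds generate $\mathcal B$.

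## B Quadratic refinements for lattices with an involution

A lattice with an involution is a direct sum of trivial, sign and regular representations [20]. It therefore has coordinates $z_i$ that the involution permutes up to sign.

In the norm, substitute $2z_iz_j=(z_i+z_j)^2-z_i^2-z_j^2$ for one monomial in each orbit. For the other monomial in the orbit, use the image of this identity. If a monomial is itself invariant, then $z_i+z_j$ is invariant up to sign. The norm thus becomes an invariant integer combination of squares of integral linear forms, permuted up to sign.

Each orbit of linear forms turns $\check C$ into a $U(1)$ field, either on $M$ (possibly sign-twisted) or on its double cover. Replacing each square by $\kappa_{\mathsf u}$ gives a local refinement. At $a=0$ it satisfies $Q(\ell\otimes\check D)=\ell^2\kappa_{\mathsf u}(\check D)$.

Apply this to $L=\Lambda+\mathbb Z\omega_m$. The restriction to $\Lambda$ differs from $Q_a$ by a class of the form (4.2). For odd $m$ there is no such class. For even $m$ the only possibility is $\omega_{n/2}\otimes x$, and it can be subtracted because $\omega_{n/2}\in L$.

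The remaining freedom is the kernel of $H^4(B\mathbb Z_2;L)\to H^4(B\mathbb Z_2;\Lambda^*)$. It vanishes for odd $m$. For even $m$ it is generated by $\alpha_{n/2}\otimes x$, which gives the parameter $\theta$ of Section 5.2.

## References

[1] F. Bonetti, M. Del Zotto and R. Minasian, *SymTFTs and non-invertible symmetries of 6d (2,0) SCFTs of type D from M-theory*, JHEP 02 (2025) 156, arXiv:2412.07842.

[2] S. Gukov, P.-S. Hsin and D. Pei, *Generalized global symmetries of T[M] theories*, Parts I and II, arXiv:2010.15890, arXiv:2511.13696.

[3] S. Monnier, *The global anomalies of (2,0) superconformal field theories in six dimensions*, arXiv:1406.4540; *The anomaly field theories of six-dimensional (2,0) superconformal theories*, arXiv:1706.01903.

[4] S. Monnier, *Topological field theories on manifolds with Wu structures*, arXiv:1607.01396.

[5] F. Apruzzi, J. J. Heckman and T. Rudelius, *Green-Schwarz automorphisms and 6D SCFTs*, arXiv:1707.06242.

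[6] C. Lawrie, X. Yu and H. Y. Zhang, *Intermediate defect groups, polarization pairs and non-invertible duality defects*, arXiv:2306.11783.

[7] F. Apruzzi, S. Schäfer-Nameki and A. Warman, *Non-invertible symmetries in 6d from Green-Schwarz automorphisms*, arXiv:2411.09674.

[8] W. Harding and N. Mekareeya, *Generalised global symmetries of 6d SCFTs on a circle from the blow-up equations*, arXiv:2611.18837.

[9] K. Intriligator, *Anomaly matching and a Hopf-Wess-Zumino term in 6d, N=(2,0) field theories*, hep-th/0001205; K. Ohmori, H. Shimizu, Y. Tachikawa and K. Yonekura, *Anomaly polynomial of general 6d SCFTs*, arXiv:1408.5572.

[10] C.-T. Hsieh, Y. Tachikawa and K. Yonekura, *Anomaly of the electromagnetic duality of Maxwell theory*, arXiv:1905.08943; *Anomaly inflow and p-form gauge theories*, arXiv:2003.11550.

[11] M. J. Hopkins and I. M. Singer, *Quadratic functions in geometry, topology, and M-theory*, math/0211216.

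[12] E. H. Brown, *Generalizations of the Kervaire invariant*, Ann. Math. 95 (1972) 368.

[13] L. Bhardwaj, Y. Lee and Y. Tachikawa, *SL(2,Z) action on QFTs with Z₂ symmetry and the Brown-Kervaire invariants*, arXiv:2009.10099; P.-S. Hsin, W. Ji and C.-M. Jian, *Exotic invertible phases with higher-group symmetries*, arXiv:2105.09454.

[14] A. Kapustin, R. Thorngren, A. Turzillo and Z. Wang, *Fermionic symmetry protected topological phases and cobordisms*, arXiv:1406.7329.

[15] D. S. Freed and M. J. Hopkins, *Reflection positivity and invertible topological phases*, arXiv:1604.06527; K. Yonekura, *On the cobordism classification of symmetry protected topological phases*, arXiv:1803.10796.

[16] M. F. Atiyah, V. K. Patodi and I. M. Singer, *Spectral asymmetry and Riemannian geometry I, II*, Math. Proc. Camb. Phil. Soc. 77 (1975) 43 and 78 (1975) 405; H. Donnelly, *Eta invariants for G-spaces*, Indiana Univ. Math. J. 27 (1978) 889.

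[17] J. Milnor and D. Husemoller, *Symmetric Bilinear Forms*, Springer (1973), Appendix 4.

[18] E. Witten, *Five-brane effective action in M-theory*, hep-th/9610234.

[19] E. Diaconescu, D. S. Freed and G. Moore, *The M-theory 3-form and E₈ gauge theory*, hep-th/0312069; D. S. Freed and M. J. Hopkins, *Consistency of M-theory on nonorientable manifolds*, arXiv:1908.09916.

[20] I. Reiner, *Integral representations of cyclic groups of prime order*, Proc. Amer. Math. Soc. 8 (1957) 142.
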